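\documentclass[prd,nofootinbib,12pt]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Killing tensors of D3-brane spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Killing tensors and conformal Killing tensors of every rank for the ten dimensional space produced by any finite number of stacks of parallel D3-branes, with arbitrary positions and positive charges. In the asymptotically flat case all of them are generated by the isometries and the metric. The proof also covers D$p$-branes with $p\le 4$, M2-branes, M5-branes and Majumdar--Papapetrou black holes. We then take the near horizon limit with two or more stacks of D3-branes. The Killing tensors are still generated by the isometries and the metric, but new conformal symmetries can appear when the stacks lie on a sphere, and we find all of them. These results decide which configurations have geodesics that are integrable by quantities polynomial in the momenta.
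\end{abstract}

\maketitle

\section{Introduction}

The three-brane solution of type IIB supergravity \cite{HS} describes the field of D3-branes \cite{Po}. Parallel branes exert no force on each other, so they can be gathered in stacks at arbitrary points of the six transverse dimensions. The near horizon limit of one stack is $AdS_5\times S^5$. For several stacks the same limit gives geometries dual to the Coulomb branch of ${\cal N}=4$ Yang--Mills theory \cite{Ma,KLT}. How far the motion of particles and waves in these spaces can be solved depends on their conserved quantities. Those polynomial in the momenta correspond to Killing tensors, or to conformal Killing tensors for massless particles. The Kerr metric shows that they need not come from isometries \cite{Ca}.

Boschi-Filho and Braga \cite{BB} solved the Killing equations of rank one for a single stack, finding the ten Poincar\'e generators and the fifteen rotations of $S^5$. Chervonyi and Lunin \cite{CL1,CL2} studied the brane distributions whose massless Hamilton--Jacobi equation separates, which is a question about tensors of rank at most two. Failure of separability does not exclude tensors of higher rank. Likewise the chaos known for two extremal black holes \cite{Yu} does not determine which conserved quantities exist. For a given metric the Killing equations are usually solved one rank at a time, as in \cite{KS}. Answers for all ranks are known for constant curvature \cite{TT}, some other symmetric spaces \cite{MNN}, certain conformally flat tori \cite{HMS} and generic metrics \cite{KM}. Killing tensors of product spaces were described in \cite{MN}.

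Here we solve the Killing and conformal Killing equations for all ranks and all finite configurations of stacks, with no assumption of separability or of invariance of the unknown tensor. We find that, leaving aside $AdS_5\times S^5$, every Killing tensor is a polynomial in the metric, the Poincar\'e generators and the rotations that fix all the stacks. The reason is that, after a Weyl rescaling, the transverse space has one conical end at infinity and one at each stack. One end bounds the scaling weights of a Killing tensor from above and the others bound them from below. Section II carries out this argument, Section III applies it to the full space, and Section IV treats the near horizon limit.

On a space with coordinates $X^M$ and momenta $P_M$ we represent a symmetric tensor of rank $\ell$, and the metric, by
\begin{equation}
F=F^{M_1\dots M_\ell}(X)\,P_{M_1}\cdots P_{M_\ell}\,,\qquad E=g^{MN}P_MP_N\,.
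\end{equation}
The Killing and conformal Killing equations are, respectively,
\begin{equation}
\{F,E\}=0\,,\qquad\qquad \{F,E\}\equiv0 \pmod E\,,
\end{equation}
where congruence means divisibility as polynomials in the momenta. The second equation depends only on the conformal class of the metric. Multiples of $E$ solve it trivially, and every class modulo $E$ has a unique traceless representative. We allow complex coefficients, and the signature is arbitrary.

We use three published results.

(a) The Killing tensors of flat space and of the round sphere are polynomials in the Killing vectors \cite{TT}. In dimension $D\geq1$ the number of independent ones of rank $\ell$ is
\begin{equation}
\label{T}
T_D(\ell)=\frac1D\binom{D+\ell}{\ell+1}\binom{D+\ell-1}{\ell}\,.
\end{equation}

(b) On a connected open subset of flat space of dimension at least three, a traceless conformal Killing tensor has polynomial Cartesian components \cite{Ea}.

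(c) Killing tensors of a given rank correspond one to one to the parallel sections of a linear connection on a tensor bundle of finite rank. The same holds for traceless conformal Killing tensors in dimension at least three. The connection and the correspondence are given by universal expressions in the metric, its inverse and finitely many of its derivatives, and the connection is flat when the metric is flat \cite{Pr}.

By (c) the spaces of solutions are finite dimensional. Moreover, a local parallel section of an analytic connection on a simply connected manifold extends globally \cite{No}. All our spaces are analytic and simply connected, so the results below also hold for tensors given only on a connected open subset.

\section{Transverse space integrals}

It costs nothing to treat the family of metrics
\begin{equation}
\label{metric}
ds^2=H^{\beta}\Big(\eta_{\mu\nu}dx^\mu dx^\nu+H^{\gamma}\,dy^2\Big)\,,\qquad
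H=c+\sum_{a=1}^n\frac{Q_a}{|y-y_a|^{d-2}}\,.
\end{equation}
Here $x\in\mathbb R^q$, $\eta$ is Euclidean or Lorentzian, the centers $y_a\in\mathbb R^d$ are distinct, $n\ge1$, $Q_a>0$, and
\begin{equation}
\label{range}
q\ge1\,,\qquad d\ge3\,,\qquad 2<\gamma(d-2)\le2(d-1)\,.
\end{equation}
D3-branes have $q=4$, $d=6$, $\gamma=1$ and $\beta=-1/2$, and the space of \cite{BB} is the case $n=c=1$. For $\gamma=1$ the last condition says $d\ge5$. This includes the D$p$-branes with $p\le4$, the fundamental string and the M2 and M5-branes. The Majumdar--Papapetrou metrics have $q=1$ and $\gamma(d-2)=2(d-1)$. We set $c=1$ until Section IV.

Take $y_1=0$. Let $V$ be the linear span of the centers and $m=\dim V$. Indices $i,j$ label Cartesian directions orthogonal to $V$. With $k$ and $p$ the momenta conjugate to $x$ and $y$, the evident Killing vectors are
\begin{equation}
k_\mu\,,\qquad M_{\mu\nu}=x_\mu k_\nu-x_\nu k_\mu\,,\qquad J_{ij}=y_ip_j-y_jp_i\,.
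\end{equation}

This section concerns the transverse space $N=\mathbb R^d\setminus\{y_1,\dots,y_n\}$ with metric $H^\gamma dy^2$. Put
\begin{equation}
h=H^{-\gamma}p^2\,,\qquad \delta=\tfrac12\{\,\cdot\,,h\}\,,
\end{equation}
so that $\delta=d/d\tau$ along its geodesics. Let ${\cal A}$ be the algebra of polynomials in $h$ and the $J_{ij}$ with constant coefficients. Its elements are annihilated by $\delta$. We shall need more than the Killing equation of $N$, so we consider the inhomogeneous equation
\begin{equation}
\label{inh}
\delta G=K\,,\qquad K\in{\cal A}\,,
\end{equation}
for a smooth tensor $G$ of rank $\ell$ on $N$. Our aim is to show that $G\in{\cal A}$.

\medskip
\noindent{\it The ends.} Fix a center $y_a$ and write $y-y_a=e^{\pm\sigma}\theta$ with $\theta\in S^{d-1}$. As $\sigma\to+\infty$ the upper sign describes the end at infinity and the lower sign the end at $y_a$. In either case
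\begin{equation}
h=\frac{p_\sigma^2+|p_\theta|^2}{W}\,,\qquad W=|y-y_a|^2H^\gamma\,.
\end{equation}
We regard $p_\theta$ as a vector orthogonal to $\theta$. Then $(y-y_a)\wedge p=\theta\wedge p_\theta$. In particular the $J_{ij}$ are components of $\theta\wedge p_\theta$ and do not depend on $\sigma$ or $p_\sigma$.

At infinity $H$ has the form $1+e^{-(d-2)\sigma}f(e^{-\sigma}\theta)$, with $f$ smooth near the origin. At $y_a$ it is $Q_ae^{(d-2)\sigma}$ times an expression of the same form. Define
\begin{equation}
\alpha=1\ \ \hbox{at infinity},\qquad \alpha=\tfrac12\gamma(d-2)-1\ \ \hbox{at } y_a\,.
\end{equation}
By (\ref{range}) both values satisfy $0<\alpha\le d-2$. Hence in both ends $e^{-2\alpha\sigma}W$ tends to a positive constant and, uniformly in $\theta$,
\begin{equation}
\partial_\sigma\ln W=2\alpha+O(e^{-\alpha\sigma})\,,\qquad |\nabla_\theta\ln W|=O(e^{-(\alpha+1)\sigma})\,.
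\end{equation}
Hamilton's equations give
\begin{eqnarray}
\delta\sigma&=&p_\sigma/W\,,\label{h1}\\
\delta p_\sigma&=&\tfrac12h\,\partial_\sigma\ln W=h\,\big(\alpha+O(e^{-\alpha\sigma})\big)\,,\label{h2}\\
\delta|p_\theta|^2&=&h\;p_\theta\cdot\nabla_\theta\ln W\,.\label{h3}
\end{eqnarray}

Any tensor $\Phi$ on an end can be divided by $p_\sigma^2+|p_\theta|^2$ as a polynomial in $p_\sigma$. This leaves a unique remainder,
\begin{equation}
\label{rem}
\Phi\equiv A(\sigma,\theta,p_\theta)+p_\sigma B(\sigma,\theta,p_\theta)\pmod h\,.
\end{equation}

\medskip
\noindent{\it A growth estimate.} Suppose that $\Phi$ is a smooth tensor of fixed rank on an end and that
\begin{equation}
\label{hyp}
\delta\Phi=O(e^{-\alpha\sigma})\quad\hbox{uniformly on the set}\quad h=1\,,\ |p_\theta|\le2\,.
\end{equation}
Choose $\sigma_0>0$ so large that $W\ge8$ for $\sigma\ge\sigma_0$. Take a point of phase space with $\sigma>\sigma_0$, $h=1$, $|p_\theta|\le1$ and $p_\sigma>0$, and follow its geodesic backwards. While $|p_\theta|\le2$ and $\sigma\ge\sigma_0$ we have $p_\sigma\ge\sqrt{W/2}$. Thus $\sigma$ is monotonic, and by (\ref{h1})
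\begin{equation}
\label{time}
0<\frac{d\tau}{d\sigma}\le\sqrt{2W}=O(e^{\alpha\sigma})\,.
\end{equation}
By (\ref{h3}) the total change of $|p_\theta|$ is then $O(e^{-\sigma_0})$, which is less than one if $\sigma_0$ is large enough. So the geodesic keeps $|p_\theta|\le2$ and arrives at the compact set $\sigma=\sigma_0$, $h=1$, where $\Phi$ is bounded. Integrating (\ref{hyp}) with the help of (\ref{time}), we get $\Phi=O(\sigma)$ at the starting point, uniformly in that point.

Now write $\Phi=\sum_r p_\sigma^r\,\Phi_r(\sigma,\theta,p_\theta)$. If $|v|\le1$, the covector $(p_\sigma,p_\theta)=(\sqrt W,v)$ is a multiple, by a factor between $1$ and $\sqrt2$, of one of the starting covectors just considered. Homogeneity in the momenta gives
\begin{equation}
\sup_{|v|\le1}\Big|\sum_rW^{r/2}\,\Phi_r(\sigma,\theta,v)\Big|=O(\sigma)\,.
\end{equation}
The terms of this sum are homogeneous in $v$ of different degrees. All norms on polynomials of bounded degree are equivalent, so each term is separately $O(\sigma)$. The coefficients of $\Phi_r$, in an orthonormal frame of the unit sphere, are therefore $O(\sigma e^{-r\alpha\sigma})$. Only odd values of $r$ contribute to $B$ in (\ref{rem}). We conclude that (\ref{hyp}) implies, at fixed $(\theta,p_\theta)$,
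\begin{equation}
\label{est}
A=O(\sigma)\,,\qquad B\to0\qquad(\sigma\to+\infty)\,.
\end{equation}

\medskip
\noindent{\it The source is divisible by $h$.} Return to (\ref{inh}) and write $K=K_0(J)+hK_1$, with $K_1\in{\cal A}$ of rank $\ell-1$. In any one of the ends consider
\begin{equation}
\Phi=\alpha hG-Kp_\sigma\,,\qquad \delta\Phi=K\,(\alpha h-\delta p_\sigma)\,.
\end{equation}
Elements of ${\cal A}$ are bounded for $h=1$, $|p_\theta|\le2$, so (\ref{h2}) shows that $\Phi$ satisfies (\ref{hyp}). Its remainder has $B=-K_0(J)$, which does not depend on $\sigma$. By (\ref{est}) it vanishes, and
\begin{equation}
\label{div}
\delta G=hK_1\,.
\end{equation}

\medskip
\noindent{\it Comparison of two ends.} Equation (\ref{div}) says that $G$ is a conformal Killing tensor of $N$, and hence of the flat metric $dy^2$. By (b) it is congruent modulo $p^2$ to a polynomial in $y$ and $p$. For a given center substitute
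\begin{equation}
y=y_a+e^\rho\theta\,,\qquad p=e^{-\rho}(p_\rho\theta+p_\theta)\,.
\end{equation}
The remainder of $G$ is then a finite sum over integers $\lambda$,
\begin{equation}
\label{weights}
G\equiv\sum_\lambda e^{\lambda\rho}\Big(A_\lambda(\theta,p_\theta)+p_\rho B_\lambda(\theta,p_\theta)\Big)\pmod h\,.
\end{equation}
The same sum is valid in the end at infinity, where $(\sigma,p_\sigma)=(\rho,p_\rho)$, and in the end at $y_a$, where $(\sigma,p_\sigma)=(-\rho,-p_\rho)$.

In each of these ends the tensor $G-K_1p_\sigma/\alpha$ satisfies (\ref{hyp}), by (\ref{h2}) and (\ref{div}). Write $K_1\equiv \bar K(J)$ modulo $h$ and apply (\ref{est}). The two ends give
\begin{eqnarray}
\rho\to+\infty:&\quad& A_\lambda=B_\lambda=0\ \hbox{ for }\lambda>0\,,\qquad B_0=\bar K\,,\\
\rho\to-\infty:&\quad& A_\lambda=B_\lambda=0\ \hbox{ for }\lambda<0\,,\qquad B_0=-\bar K/\alpha\,,
\end{eqnarray}
with $\alpha>0$ the exponent at $y_a$. It follows that $B_0=0$, and only $A_0$ survives in (\ref{weights}).

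Modulo $h$ we now have $0\equiv\delta A_0\equiv\{A_0,|p_\theta|^2\}/2W$. The last expression does not contain $p_\rho$, so it is zero. Thus $A_0$ is a Killing tensor of $S^{d-1}$. By (a), for every center there is a polynomial $\Lambda_a$ on bivectors such that
\begin{equation}
\label{each}
G\equiv\Lambda_a\big((y-y_a)\wedge p\big)\pmod{p^2}\,.
\end{equation}

\medskip
\noindent{\it Comparison of the centers.} The right side of (\ref{each}) is invariant under dilatations about $y_a$. Hence the class of the polynomial $\Lambda_1(y\wedge p)$ modulo $p^2$ is invariant under dilatations about every center. A dilatation about $y_a$ followed by the inverse dilatation about $y_1=0$ is a translation along $y_a$. Differentiating with respect to this translation we find
\begin{equation}
\label{null}
d\Lambda_1\big|_{y\wedge p}\,(v\wedge p)=0\qquad\hbox{for }v\in V\,,\quad y,p\in\mathbb C^d\,,\quad p^2=0\,.
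\end{equation}

The restriction to null $p$ can be removed. Let $y$ and $p$ be real and linearly independent. The complex plane that they span has a basis of null vectors $e_+,e_-$, which we normalize by $e_+\wedge e_-=y\wedge p$. Applying (\ref{null}) to the pairs $(e_+,e_-)$ and $(-e_-,e_+)$ shows that $d\Lambda_1|_{y\wedge p}$ annihilates $v\wedge e_-$ and $v\wedge e_+$. By linearity it annihilates $v\wedge p$ and $y\wedge v$. So $\Lambda_1(y\wedge p)$ does not depend on the components of $y$ and $p$ along $V$. Setting these components to zero gives $\Lambda_1(y\wedge p)=\Lambda_1(J)$.

We have reached
\begin{equation}
G=\Lambda_1(J)+hG_1\,,\qquad \delta G_1=K_1\in{\cal A}\,,
\end{equation}
where $G_1$ is a smooth tensor of rank $\ell-2$, and is zero if $\ell<2$. This is (\ref{inh}) again with lower rank. Induction on $\ell$ gives $G\in{\cal A}$, and consequently $K=0$. If $\delta^rG=0$, we can apply this conclusion successively to $\delta^{r-1}G,\dots,\delta G,G$. Thus, for smooth tensors on $N$,
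\begin{equation}
\label{key}
\delta^rG=0\ \hbox{ for some }r\ge1\qquad\Longrightarrow\qquad G\in{\cal A}\,.
\end{equation}

\section{D3-brane space Killing tensors}

The metric (\ref{metric}) is conformal to the product $\mathbb R^q\times N$, and
\begin{equation}
E=H^{-\beta}(k^2+h)\,.
\end{equation}
The conformal Killing equation therefore reads
\begin{equation}
\label{ck}
(\delta_x+\delta)F\equiv0\pmod{k^2+h}\,,\qquad \delta_x=\eta^{\mu\nu}k_\mu\frac{\partial}{\partial x^\nu}\,.
\end{equation}

We first show that its traceless solutions are polynomials in $x$. Each $\partial_\mu=\partial/\partial x^\mu$ acts on the finite dimensional space of such solutions of rank $\ell$. Suppose $\partial_\mu F=\lambda F$ with $F\ne0$. Let $S$ be the parallel section that (c) associates with $F$ for the product metric. It vanishes nowhere, and in Cartesian components it obeys
\begin{equation}
\partial_\mu S=\lambda S\,,\qquad \partial_\mu S+\Gamma_\mu(y)S=0\,,
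\end{equation}
where $\Gamma_\mu$ is the connection matrix. So $-\lambda$ is an eigenvalue of $\Gamma_\mu(y)$ for every $y$. As $y\to\infty$ the metric tends to the flat one with all its derivatives, and $\Gamma_\mu(y)$ tends to the constant matrix $\Gamma_\mu^0$ of flat space. The flat space connection has a parallel section through every initial value, and by (b) these sections are polynomials. Hence $\exp(-t\Gamma_\mu^0)$ is polynomial in $t$, so $\Gamma^0_\mu$ is nilpotent and $\lambda=0$. Every $\partial_\mu$ is thus nilpotent on the space of solutions, which proves the claim.

Next divide a solution $F$ by $k^2+h$ as a polynomial in one component $k_1$. The remainder is unique and has the form
\begin{equation}
\label{F0}
F_0=\sum_I f_I(x,k)\,G_I(y,p)\,.
\end{equation}
The sum is finite, the $f_I$ are distinct monomials of degree at most one in $k_1$, and the $G_I$ are tensors on $N$. The derivations $\delta_x$ and $\delta$ commute and annihilate $k^2+h$. Then (\ref{ck}) gives, for large $r$,
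\begin{equation}
\sum_I f_I\,\delta^rG_I\equiv(-\delta_x)^rF_0=0\pmod{k^2+h}\,.
\end{equation}
Uniqueness of the remainder forces $\delta^rG_I=0$. This step is the conformal analogue of the reduction used for products in \cite{MN}. By (\ref{key}) each $G_I$ belongs to ${\cal A}$. Replacing $h$ by $-k^2$ we obtain $F\equiv\Pi(x,k,J)$ for a polynomial $\Pi$.

A polynomial in $x$, $k$ and $J$ that is divisible by $k^2+h$ vanishes identically on phase space. Indeed, the substitution $p\to p+ty$ leaves it unchanged, and at any point one can choose a complex $t$ that makes $k^2+h=0$. Since $\delta\Pi=0$, this observation turns (\ref{ck}) into the exact equation $\delta_x\Pi=0$. Expand $\Pi$ in a basis of the algebra of functions generated by the $J_{ij}$. Its coefficients are then Killing tensors of flat $\mathbb R^q$, and by (a) they are polynomials in $k$ and $M$.

So, {\it for $c=1$ and any metric (\ref{metric}) satisfying (\ref{range}), the conformal Killing tensors are exactly}
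\begin{equation}
\label{CKT}
F=\Pi(k,M,J)+E\,F'\,,
\end{equation}
{\it with $\Pi$ a polynomial with constant coefficients and $F'$ an arbitrary tensor.} The observation above also shows that $F$ determines $\Pi$ as a function on phase space.

If $F$ is a Killing tensor then so is $F'$, because $k$, $M$ and $J$ commute with $E$. By induction on the rank, {\it the Killing tensors are exactly}
\begin{equation}
\label{KT}
F=\sum_{r\ge0}E^r\,\Pi_r(k,M,J)\,,
\end{equation}
{\it where the sum is finite and the functions $\Pi_r$ are unique.}

We can now count the solutions. The $J_{ij}$ generate the Killing tensors of $S^{d-m-1}$. The number of independent traceless conformal Killing tensors of rank $\ell$ is therefore
\begin{equation}
\label{count}
{\cal N}_\ell=\sum_{r=0}^\ell T_q(r)\,T_{d-m-1}(\ell-r)\,,
\end{equation}
where for $D\le0$ we set $T_D(0)=1$ and $T_D(\ell)=0$ for $\ell>0$. The number of Killing tensors is ${\cal N}_\ell+{\cal N}_{\ell-2}+\cdots$. For one stack of D3-branes this gives $25$, $306$ and $2490$ for ranks one, two and three. The first number is the result of \cite{BB}.

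Two consequences for D3-branes are worth recording. The first concerns integrability. By (\ref{KT}) all polynomial integrals are functions of $(x,k)$, $J$ and $E$. For $m\le4$ the nonzero values of $J$ are the simple bivectors of $V^\perp$. They form a manifold of dimension $9-2m$ in which the orbits of $SO(6-m)$ are hypersurfaces. The integrals are thus functions on a Poisson manifold of dimension $18-2m$ and rank $16-2m$. A commuting family on such a manifold has at most $(18-2m)-(8-m)=10-m$ independent members. For $m\ge5$ there are no $J_{ij}$ and the bound is five. These bounds are attained by $E$, the $k_\mu$ and the quadratic Casimirs of $so(2)\subset\cdots\subset so(6-m)$. The largest number of independent commuting polynomial integrals is therefore
\begin{equation}
\label{inv}
\max\,(10-m,\,5)\,.
\end{equation}
It reaches the ten required for Liouville integrability only for a single stack.

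The second concerns the massless scalar field, whose wave operator is
\begin{equation}
\Box=H^{-1/2}\big(H\,\partial_x^2+\partial_y^2\big)\,.
\end{equation}
As in \cite{Ea}, call a differential operator ${\cal D}$ a symmetry if $\Box{\cal D}={\cal D}'\Box$ for some differential operator ${\cal D}'$. Then ${\cal D}$ and ${\cal D}'$ have the same principal symbol, and $[\Box,{\cal D}]=({\cal D}'-{\cal D})\Box$ shows that this symbol is a conformal Killing tensor. By (\ref{CKT}) we can lower the order of ${\cal D}$ by subtracting a polynomial in the Killing vector fields and an operator of the form ${\cal F}\Box$, both of which are symmetries. Hence every symmetry, of any order, is a polynomial in the Killing vector fields up to such a trivial operator.

Some restriction like (\ref{range}) is necessary. One stack of D6-branes has $d=3$ and $\gamma=1$, and its null geodesics reduce to the Kepler problem. The Runge--Lenz vector $p\times(y\times p)+Q_1k^2y/(2|y|)$ then gives conformal Killing tensors of rank two. They are not of the form (\ref{CKT}), since for $k=0$ and $p^2=0$ they reduce to $-(y\cdot p)\,p$, which is not dilatation invariant.

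\section{Near horizon limit}

We now take D3-branes with $c=0$,
\begin{equation}
\label{nh}
ds^2=H^{-1/2}\big(\eta_{\mu\nu}dx^\mu dx^\nu+H\,dy^2\big)\,,\qquad H=\sum_{a=1}^n\frac{Q_a}{|y-y_a|^4}\,.
\end{equation}
The case $n=1$ is $AdS_5\times S^5$, whose larger isometry group is described in \cite{BB}. We assume $n\ge2$, so that $m\ge1$.

Keeping $y_1=0$, introduce $w=y/|y|^2$, and $w_a=y_a/|y_a|^2$ for $a\ge2$. From $dy^2=dw^2/|w|^4$ and $|y-y_a|=|w-w_a|/(|w||w_a|)$ we get
\begin{equation}
\label{kelvin}
H\,dy^2=\Big(Q_1+\sum_{a=2}^n\frac{Q_a|w_a|^4}{|w-w_a|^4}\Big)\,dw^2\,.
\end{equation}
This inversion is familiar from Brill--Lindquist initial data \cite{BL}. For one asymptotically flat stack it gives the known conformal symmetry of Couch--Torrence type \cite{CT}. After a constant rescaling of $w$, (\ref{kelvin}) shows that (\ref{nh}) is conformal to a connected open subset of an asymptotically flat space with $n-1$ stacks. So (\ref{CKT}) applies, with $J$ replaced by the rotations of $w$ space that fix all the $w_a$. These form $so(6-s)$, where $s$ is the dimension of the affine span of the $w_a$.

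The linear span of the $w_a$ is $V$, which leaves two possibilities. If their affine span contains the origin, then $s=m$ and the rotations are the original $J_{ij}$. Equations (\ref{CKT}) and (\ref{KT}) then hold unchanged. Otherwise $s=m-1$ and the affine span is a hyperplane $2b\cdot w=1$ of $V$, for some $b\in V$. This happens precisely when all the centers lie on a sphere $|y-b|=|b|$ in $V$, and we call such a configuration spherical. Affinely independent centers always give one.

In the spherical case move the origin to $b$, so that $|y_a|=|b|$ for all $a$. For the $6-m$ directions orthogonal to $V$ define
\begin{equation}
\label{C}
\xi_i=(|y|^2-|b|^2)\,\partial_i-2y_i\;y\cdot\partial_y\,,\qquad C_i=(|y|^2-|b|^2)\,p_i-2y_i\;y\cdot p\,.
\end{equation}
Direct differentiation gives ${\cal L}_{\xi_i}dy^2=-4y_i\,dy^2$ and $\xi_i|y-y_a|^2=-2y_i|y-y_a|^2$. Hence
\begin{equation}
\xi_iH=4y_iH\,,\qquad {\cal L}_{\xi_i}\,ds^2=-2y_i\,ds^2\,.
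\end{equation}
The $\xi_i$ are conformal Killing vectors and are not isometries. They act only on $y$, and their number is $\dim so(7-m)-\dim so(6-m)$. Together with the $J_{ij}$ they therefore span the rotations of $w$ space found above. So {\it for a spherical configuration the conformal Killing tensors of (\ref{nh}) are exactly}
\begin{equation}
\label{CKT2}
F=\Pi(k,M,J,C)+E\,F'\,.
\end{equation}
In both cases their number is (\ref{count}) with $m$ replaced by $s$.

It remains to see whether a suitable $F'$ can turn (\ref{CKT2}) into a new Killing tensor. Let $F$ be a Killing tensor and examine it near the $AdS$ boundary. With $y=e^\rho\theta$,
\begin{equation}
E=H^{1/2}k^2+\frac{p_\rho^2+|p_\theta|^2}{Y}\,,\qquad Y=|y|^2H^{1/2}\,.
\end{equation}
As $\rho\to\infty$, $Y$ tends to a positive constant and its derivatives in $\rho$ and $\theta$ are $O(e^{-\rho})$. The function $H^{1/2}$ and its derivatives are $O(e^{-2\rho})$.

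Fix $x$ and start at $\rho>\rho_0$ with real momenta such that $|k_\mu|\le1$, $1\le p_\rho\le2$ and $|p_\theta|\le1$. Follow the ten dimensional geodesic backwards. While $1/2\le p_\rho\le3$ and $|p_\theta|\le2$, the velocity of $\rho$ is bounded away from zero, and the rates of change of $x$, $p_\rho$ and $|p_\theta|$ are $O(e^{-\rho})$. Their total changes are thus $O(e^{-\rho_0})$. For large $\rho_0$ the geodesic stays in this range and reaches a fixed compact subset of phase space at $\rho=\rho_0$. Since $F$ is conserved, it is uniformly bounded on the starting set, which has nonempty interior in the momenta. The coefficients of $F$, as a polynomial in $(k,p_\rho,p_\theta)$, are therefore bounded as $\rho\to\infty$.

Now use $\kappa=p_\theta-p_\rho\theta\in\mathbb C^6$ as the transverse momentum variable. For bounded $\kappa$,
\begin{equation}
J_{ij}=\theta_i\kappa_j-\theta_j\kappa_i\,,\qquad C_i=e^\rho\kappa_i+O(e^{-\rho})\,,
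\end{equation}
and the condition $E=0$ reads $\kappa^2=-k^2|y|^2H$. Fix $x$, $k$, $\theta$ and the component $\kappa_\perp$ orthogonal to $V$. Since $m\ge1$, we can solve $E=0$ for each large $\rho$ by a bounded complex choice of the components of $\kappa$ along $V$. At these points $\Pi=F$, so $\Pi$ stays bounded.

Among the polynomials that represent the function $\Pi$ choose one of least degree $r$ in $C$, and let $\widehat\Pi$ be its part of degree $r$. If $r>0$, multiplying by $e^{-r\rho}$ and letting $\rho\to\infty$ gives
\begin{equation}
\label{top}
\widehat\Pi\,(k,\,M,\,\theta_\perp\wedge\kappa_\perp,\,\kappa_\perp)=0\,.
\end{equation}
Here $\kappa_\perp$ is arbitrary, and $\theta_\perp$ fills the unit ball of $V^\perp$ because $m\ge1$. Being polynomial, (\ref{top}) holds for all $\theta_\perp$. On the other hand (\ref{C}) shows that, at any point of phase space with $|y|\ne|b|$,
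\begin{equation}
J=\frac{y_\perp}{|y|^2-|b|^2}\wedge C\,.
\end{equation}
So $\widehat\Pi$ vanishes on phase space and could have been omitted, contrary to the choice of $r$. Hence $r=0$. Then $\Pi$ and $F'$ are both Killing tensors, and induction on the rank applies as before. We conclude that {\it for every configuration with $n\ge2$ the Killing tensors of (\ref{nh}) are exactly those in (\ref{KT}).} In particular (\ref{inv}) remains valid.

The new vectors do matter for massless probes. By the uniqueness of $\Pi$, two of these polynomials that commute modulo $E$ commute exactly. The argument leading to (\ref{inv}), applied in $w$ space and without $E$, shows that the largest number of independent commuting polynomial integrals of null geodesics is $\max(9-s,4)$. The same holds for $c=1$ with $s=m$. Integrability requires nine, that is, $s=0$. Apart from $AdS_5\times S^5$, this leaves one asymptotically flat stack, and two stacks of arbitrary charges in the near horizon limit.

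In the latter case the isometries $SO(5)$ are enlarged to a conformal $SO(6)$. The massless Hamilton--Jacobi equation separates in spherical coordinates about $w_2$, which are bispherical coordinates in $y$. These do not approach spherical coordinates at large $y$, as is required of the separating coordinates in \cite{CL1}.

The symmetries of the wave equation follow in the same way. The flat space identity $\partial_y^2(\xi_i-4y_i)=(\xi_i-8y_i)\partial_y^2$, together with $\xi_iH=4y_iH$, gives
\begin{equation}
\big(H\partial_x^2+\partial_y^2\big)(\xi_i-4y_i)=(\xi_i-8y_i)\big(H\partial_x^2+\partial_y^2\big)\,.
\end{equation}
By (\ref{CKT2}) and the induction of Section III, for a spherical configuration the operators $\xi_i-4y_i$ and the Killing vector fields generate all symmetries of $\Box$, up to trivial ones. For the other configurations the Killing vector fields suffice.

To sum up, for any finite set of D3-brane stacks, other than the near horizon limit of a single one, the Poincar\'e generators, the unbroken rotations and the metric generate the Killing tensors of all ranks. They also generate the conformal Killing tensors, except for spherical configurations in the near horizon limit, where exactly the vectors (\ref{C}) must be added. The argument relies on the conical end at each stack, and it makes no statement about continuous distributions of branes or non-extremal branes.

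\end{document}
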